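\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\op}{\diamond}
\newcommand{\ld}{\backslash}
\newcommand{\modelsfin}{\models_{\mathrm{fin}}}
\newcommand{\nmodelsfin}{\not\models_{\mathrm{fin}}}
\newcommand{\Eq}[1]{\mathrm{E}#1}
\newcommand{\E}{\mathrm{E}}

\title[The finite consequences of E677]{The finite consequences of the magma law E677: a completeness theorem and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

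\begin{document}

\begin{abstract}
The Equational Theories Project determined the finite implications between the $4694$ magma laws of order at most four, apart from $\Eq{677}\modelsfin\Eq{255}$ and its dual. We determine the finite consequences of $\Eq{677}$ of \emph{every} order: they are exactly the laws that follow from $\Eq{677}$ and left cancellation. They can be recognized in polynomial time, and any other law of order $k$ fails in an $\Eq{677}$ magma of every size $n\geq C(k+1)$. We also show that this completeness theorem breaks down for laws subject to one equational hypothesis, and when $\Eq{255}$ is added to $\Eq{677}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the one row, up to duality, that the \emph{Equational Theories Project} (ETP) \cite{ETP} left unfinished in its finite implication graph. Our aim is to determine that row with no bound on the order of the conclusion or on its number of variables.

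\subsection{Magmas and equational laws}

We follow the notation and numbering of \cite{ETP}. A \emph{magma} is a set with a binary operation $\op$, and the \emph{order} of a law is the number of times $\op$ occurs in it. We write $\E\models\E'$ if all magmas satisfying $\E$ satisfy $\E'$, and $\E\modelsfin\E'$ if this is true of the finite ones. Three laws will be needed:
\begin{align}
\x&\simeq((\x\op\x)\op\x)\op\x,\tag{E255}\\
\x&\simeq\y\op(\x\op((\y\op\x)\op\y)),\tag{E677}\\
\x&\simeq(\y\op\x)\op((\y\op(\y\op\x))\op\y).\tag{E19855}
\end{align}
In the presence of $\Eq{677}$, the last law is equivalent to left cancellation, and it holds automatically in finite magmas (Lemma~\ref{cancel}). Let $\V$ be the variety defined by $\Eq{677}$ and $\Eq{19855}$.

\subsection{Earlier work}

The ETP decided $\E\models\E'$ for all laws of order at most $4$. It also decided $\E\modelsfin\E'$ for these laws, except for $\Eq{677}\modelsfin\Eq{255}$ and its dual, which its authors conjectured to be false \cite[Problem~8.1]{ETP}. They point out that $\modelsfin$ has no analogue of Birkhoff's completeness theorem, and that their greedy method \cite[\S5.5]{ETP} appears to produce only infinite models. Later work has treated other finite lists of laws \cite{LF1,LF2} and the automatic construction of infinite countermodels \cite{JRS,ZWYM}. We know of no earlier description of the laws that hold in all finite $\Eq{677}$ magmas.

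We borrow several ideas. Lemma~\ref{cancel}, the linear models of Example~\ref{linear}, and the pointwise criteria for $\Eq{255}$ behind Lemma~\ref{shift} go back to the ETP and its blueprint \cite{blueprint}. Section~\ref{greedy} is a variant of the ETP greedy method. Gluing idempotent models of two-variable laws along the blocks of a design is classical; see for instance \cite{GW}.

\subsection{Outcomes}

Our main result is a completeness theorem for the finite models of $\Eq{677}$.

\begin{theorem}[Finite completeness]\label{main}
There is an absolute constant $C$ such that, for every law $\E$ of order $k$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Eq{677}\modelsfin\E$;
\item[(ii)] $\{\Eq{677},\Eq{19855}\}\models\E$;
\item[(iii)] for some $n\geq C(k+1)$, every $\Eq{677}$ magma of size $n$ satisfies $\E$.
\end{itemize}
Whether they hold can be decided in time polynomial in $k$.
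\end{theorem}

Thus $\V$ is generated by its finite members, and its free magmas are residually finite. The dual statement holds for $\Eq{2910}$, the dual of $\Eq{677}$. The entry left open in \cite{ETP} is a single instance of the construction.

\begin{corollary}[$\Eq{677}\nmodelsfin\Eq{255}$]\label{255}
For every sufficiently large $n$ there is an $\Eq{677}$ magma of size $n$ in which $\Eq{255}$ fails at exactly one element.
\end{corollary}

Combined with \cite{ETP}, this shows that exactly $820$ implications between laws of order at most $4$ hold for finite magmas but not for all magmas.

One might hope that left cancellation accounts for \emph{every} universal sentence true in the finite $\Eq{677}$ magmas. Equivalently, $\V$ would have the finite embeddability property \cite{Evans}. This is false. Define the terms
\[
u\ld v:=v\op((u\op v)\op u),\qquad
\varphi(x):=(x\op x)\op((x\op x)\op x),
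\]
\[
\psi(y):=y\ld\bigl(y\ld((y\op y)\op y)\bigr).
\]

\begin{theorem}[Limits of completeness]\label{limits}
\leavevmode
\begin{itemize}
\item[(i)] In every finite $\Eq{677}$ magma, $y\op(x\op x)=x$ implies $y=\varphi(x)$. Every finite magma satisfying $\Eq{677}$ and $\Eq{255}$ satisfies the law $\y\simeq\varphi(\psi(\y))$.
\item[(ii)] There is a countable magma satisfying $\Eq{677}$, $\Eq{19855}$ and $\Eq{255}$ in which both the implication and the law in \textup{(i)} fail.
\end{itemize}
\end{theorem}

In particular, the magma presented in $\V$ by two generators and the single relation $y\op(x\op x)=x$ is not residually finite.

The proof of Theorem~\ref{main} evaluates the two sides of $\E$ in a partial magma that is built as freely as possible (Section~\ref{greedy}), and then completes it to a finite magma (Section~\ref{finite}). An instance of $\Eq{677}$ involves four products. The completion first closes up the left multiplications, which supplies three of the four, and then obtains the fourth by attaching a five-element model.

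\section{Notation and mathematical foundations}

We often write $uv$ for $u\op v$, and put $L_uv:=uv$.

\begin{lemma}\label{cancel}
An $\Eq{677}$ magma satisfies $\Eq{19855}$ if and only if every $L_y$ is injective. In that case $L_y$ is bijective, with $L_y^{-1}x=y\ld x$. Every finite $\Eq{677}$ magma lies in $\V$.
\end{lemma}

\begin{proof}
Put $K_yx:=x((yx)y)$. The two laws say that $L_yK_y=\mathrm{id}$ and $K_yL_y=\mathrm{id}$. Given the first, the second is equivalent to injectivity of $L_y$. A surjection from a finite set to itself is injective.
\end{proof}

A magma with bijective left multiplications therefore lies in $\V$ exactly when
\begin{equation}\label{rule}
yc=x,\quad yx=a,\quad ay=b\qquad\Longrightarrow\qquad xb=c.
\end{equation}

\begin{example}[Linear models]\label{linear}
On $\F_7$, the operation $u\op v=4u+v$ satisfies $\Eq{677}$ and $\Eq{255}$, and its nonzero elements are not idempotent.

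For $q\in\{5,11,16\}$, let $\beta\in\F_q$ be a root of $\beta^4-\beta^3+\beta^2-\beta+1$. One may take $-1$, $2$, and a primitive fifth root of unity, respectively. Put $u\op v=u+\beta(v-u)$. The invertible affine maps are automorphisms, so for $y\neq x$ it suffices to check \eqref{rule} at $(y,x)=(0,1)$. There $c=\beta^{-1}$, $a=\beta$, $b=\beta-\beta^2$, and
\[
xb=1-\beta+\beta^2-\beta^3=c.
\]
Since $c\neq x$, we have $b\neq x$. So when $y\neq x$, each of the four products in \eqref{rule} has two distinct factors.
\end{example}

We use two results from graph theory. The first is the existence of finite regular graphs of any given degree and arbitrarily large girth \cite{ES}. For the second, call a graph $G$ \emph{$F$-divisible} if the number of edges of $F$ divides that of $G$, and the greatest common divisor of the degrees of $F$ divides every degree of $G$.

\begin{theorem}[Barber--K\"uhn--Lo--Osthus {\cite[Theorem~1.2]{BKLO}}]\label{decomp}
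For every graph $F$ there are $\varepsilon>0$ and $n_0$ such that every $F$-divisible graph on $n\geq n_0$ vertices, with minimum degree at least $(1-\varepsilon)n$, is an edge-disjoint union of copies of $F$.
\end{theorem}

\section{Greedy constructions}\label{greedy}

\subsection{Frames}

A \emph{frame} is a graph, with loops allowed but no multiple edges, together with a partial injection $L_u$ of the neighborhood $N(u)$ into itself for each vertex $u$. We write $uv$ for $L_uv$ and $u\ld v$ for $L_u^{-1}v$ when these are defined. An equation $uv=w$ that holds in the frame is a \emph{product}, and it \emph{uses} the edges $\{u,v\}$ and $\{u,w\}$. A frame is \emph{closed} if every $L_u$ is a permutation of $N(u)$.

An \emph{extension} of a frame is a frame containing all its vertices, edges and products. A \emph{homomorphism} from a frame to a magma is a map on vertices that preserves products. We write $|P|$ for the total number of vertices and edges of a frame $P$.

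A \emph{chain} is a tuple $(y,c,x,a,b)$ with $yc=x$, $yx=a$ and $ay=b$. It is determined by its \emph{base} $(y,x)$. The chain and its base are \emph{satisfied} if also $xb=c$.

A chain, or even part of one, reserves certain pairs of vertices for the product $xb=c$. To keep track of this, we call each of the following configurations a \emph{claim} with base $(y,x)$:
\begin{center}
\begin{tabular}{clc}
\toprule
Type & Products & Ends\\
\midrule
1 & $yc=x$ & $c,\ x$\\
2 & $yx=a,\quad ay=b$ & $x,\ b$\\
3 & $yc=x,\quad yx=a,\quad ay=b$ & $c,\ b$\\
\bottomrule
\end{tabular}
\end{center}
A claim is \emph{open} unless its base is the base of a satisfied chain. Consecutive products in a claim use a common edge, namely $\{y,x\}$ or $\{y,a\}$.

\begin{definition}
A frame is \emph{good} if it obeys the following rules.
\begin{itemize}
\item[(G1)] The ends of an open claim are distinct and non-adjacent, and no two open claims have the same unordered pair of ends.
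\item[(G2)] If $o$ has a loop, then $oo$, $(oo)o$, $(o(oo))o$, $o\ld o$ and $(o\ld o)\ld o$ are defined.
\item[(G3)] If $u$ lies on a cycle of $L_v$ (possibly a fixed point), then $uv$ and $u\ld(u\ld v)$ are defined.
\end{itemize}
\end{definition}

\subsection{Elementary extensions}

\begin{lemma}\label{moves}
Each of the following operations turns a good frame into a good frame.
\begin{itemize}
\item[(a)] Add an isolated vertex, or join two distinct non-adjacent vertices that are not the two ends of an open claim.
\item[(b)] If $v\in N(u)$ and $uv$ is undefined, add a new vertex $z$, adjacent only to $u$, and set $uv=z$.
\item[(c)] If $v\in N(u)$ and $u\ld v$ is undefined, add a new vertex $z$, adjacent only to $u$, and set $uz=v$.
\item[(d)] If $(y,c,x,a,b)$ is an unsatisfied chain, add the edges $\{x,b\}$, $\{x,c\}$ and set $xb=c$.
\item[(e)] Attach another good frame along a single vertex, which has a loop in at most one of the two frames.
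\end{itemize}
Under \textup{(a)--(d)}, every homomorphism to a member of $\V$ extends to the new frame.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{cancel} and \eqref{rule}. Operations (a)--(d) create no loop and no cycle of any $L_u$, so for them only (G1) needs checking. For (a) it is immediate.

(b) The map $L_z$ is empty and $uz$ is undefined. So the new product can occur only as the product $yc=x$ of a type 1 claim, or as the product $ay=b$ of a claim of type 2 or 3. Hence there is at most one new claim of each type. Each has $z$ as one end, and the other ends are
\[
v,\qquad v\ld u,\qquad v\ld(v\ld u),
\]
as far as these are defined. We must show that they differ from each other and from $u$. By (G3), $u$ is not on a cycle of $L_v$, so $u$, $v\ld u$ and $v\ld(v\ld u)$ are distinct. If $v$ were one of these three, then $v$ would have a loop and $u\in\{v,vv,v(vv)\}$. But then $uv$ would be defined, by (G2).

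(c) Now $L_z$ is empty and $u\ld z$ is undefined. So the new product can occur only as the first product of a claim. The new claims have $z$ as one end, and their other ends are
\[
v,\qquad vu,\qquad (uv)u,
\]
as far as these are defined. Again we show that they differ from each other and from $u$. By (G2) we have $v\neq u$. If $vu=u$ or $(uv)u=u$, then $u$ is a fixed point of $L_v$ or of $L_{uv}$, and in either case (G3) says that $u\ld v$ is defined. If $vu=v$, then $v$ has a loop and $u=v\ld v$, so $u\ld v$ is defined by (G2).

Finally, suppose that $(uv)u$ is defined. The old frame then has a type 2 claim with base $(u,v)$ and ends $v$, $(uv)u$. It is open because $u\ld v$ is undefined. By (G1), $(uv)u$ is neither $v$ nor a neighbor of $v$, and in particular it is not $vu$.

(d) The three claims with base $(y,x)$ are open. So $x,b,c$ are distinct and pairwise non-adjacent, and no other open claim has both ends among them. The new edges are used by no other product, so the only new claim is the type 1 claim $xb=c$, with ends $b,c$. The three claims with base $(y,x)$ cease to be open, and (G1) follows.

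(e) The two frames share no edge, so every claim lies in one of them, as does every cycle of an $L_u$. They also share no pair of distinct vertices. All three rules are therefore inherited.
\end{proof}

\subsection{Adjoining a square}

The operations above do not create loops, so we need a good frame in which a vertex has a square and is otherwise unconstrained. Let $\Lambda$ have vertices $0,\dots,17$. Its products are those that make the ten columns of Table~\ref{core} satisfied chains, and its edges are those used by these products.

\begin{table}[ht]
\caption{The ten satisfied chains of $\Lambda$.}\label{core}
\begin{tabular}{c@{\qquad}cccccccccc}
\toprule
$y$&0&0&0&2&2&1&4&2&1&1\\
$c$&1&0&3&5&7&9&0&0&2&8\\
$x$&0&2&1&0&5&8&5&3&3&0\\
$a$&2&4&0&3&0&0&10&12&14&16\\
$b$&3&5&2&6&4&0&11&13&15&17\\
\bottomrule
\end{tabular}
\end{table}

There are $27$ products. Sorted by their left factor, they are
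\begin{equation}\label{rows}
\begin{aligned}
L_0&\colon\ 3\to1\to0\to2\to4,\quad 6\to5,\quad 17\to8;\\
L_1&\colon\ 9\to8\to0\to16,\quad 2\to3\to14;\\
L_2&\colon\ 7\to5\to0\to3\to12;\\
L_3&\colon\ 15\to2\to6,\quad 13\to0;\\
L_4&\colon\ 0\to5\to10;\qquad L_5\colon\ 4\to7,\quad 11\to0;\qquad L_8\colon\ 0\to9;\\
L_{10}&\colon\ 4\to11;\qquad L_{12}\colon\ 2\to13;\qquad L_{14}\colon\ 1\to15;\qquad L_{16}\colon\ 1\to17.
\end{aligned}
\end{equation}

\begin{lemma}\label{square}
The frame $\Lambda$ is good. For every $M\in\V$ and $m\in M$ there is a homomorphism $\Lambda\to M$ sending $0$ to $m$.
\end{lemma}

\begin{proof}
For the second assertion, read Table~\ref{core} from left to right. In each column, each of the products $yc=x$, $yx=a$, $ay=b$ either has occurred before, or defines a new vertex by a multiplication or a left division. The product $xb=c$ then holds in $M$ by \eqref{rule}.

By \eqref{rows} no $L_u$ has a cycle, which gives (G3). The only loop is at $0$, and the five expressions in (G2) equal $2,3,5,1,8$.

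It remains to list the open claims. Each of the $27$ products is a claim of type 1, and ten of these come from Table~\ref{core}. There are $15$ products $yx=a$ in \eqref{rows} for which $ay$ is defined. Ten come from Table~\ref{core}, and the other five have bases
\begin{equation}\label{bases}
(4,0),\quad(3,13),\quad(0,3),\quad(0,17),\quad(3,15).
\end{equation}
For none of these is $y\ld x$ defined, so there is no open claim of type 3. Table~\ref{claims} lists the edges and the ends of the $17+5$ open claims. No pair occurs twice, which proves (G1).
\end{proof}

\begin{table}[ht]
\caption{Edges and open claims of $\Lambda$. Stars mark type 2.}\label{claims}
\begin{tabular}{cll}
\toprule
$u$ & Neighbors $v\geq u$ & Other ends $v>u$ of open claims\\
\midrule
0&$0,1,2,3,4,5,6,8,17$&$7^*,9,11,13,16$\\
1&$2,3,8,9,14,16$&$13^*,15,17$\\
2&$3,5,7,12$&$4,6,13,15$\\
3&$6,13,15$&$12,14,16^*$\\
4&$5,10$&$7,11$\\
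5&$7,11$&$6,10$\\
8&$9$&$17$\\
9&&$17^*$\\
12&$13$&$15^*$\\
$10,14,16$&$u+1$&\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Greedy step]\label{step}
Let $u,v$ be vertices of a good frame $P$. By adding a bounded number of vertices and edges, one can extend $P$ to a good frame in which $uv$ and $u\ld v$ are defined, and to which every homomorphism from $P$ to a member of $\V$ extends.
\end{proposition}

\begin{proof}
It suffices to make $u$ and $v$ adjacent, since we can then apply (b) and (c) as needed. So assume they are not adjacent. If $u=v$, attach $\Lambda$ by identifying $0$ with $u$, and use Lemma~\ref{square}. If $u\neq v$ are not the ends of an open claim, apply (a).

Suppose they are the ends of an open claim of type 1 or 2. Complete it to a chain by at most two applications of (b) and (c). The chain is unsatisfied because $u,v$ are still non-adjacent, and applying (d) to it joins them.

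If they are the ends of an open claim of type 3, apply (d) to that chain. They are then the ends of an open claim of type 1, and the previous case applies.
\end{proof}

\section{Finite completion}\label{finite}

A \emph{partial model} is a closed frame in which every chain is satisfied. A union of edge-disjoint partial models is a partial model, since the three products of any chain lie in one of them. A partial model in which all pairs are adjacent and all vertices have loops is a magma in $\V$.

For $q\in\{5,11,16\}$, let $B_q$ be the loopless complete graph on $\F_q$, with the products of distinct elements given by Example~\ref{linear}. Each $B_q$ is a partial model. So is the frame $I$ consisting of one vertex $o$, a loop, and the product $oo=o$.

\begin{theorem}[Finite completion]\label{embed}
There is an absolute constant $C_0$ such that every nonempty finite good frame $P$ extends, for every $n\geq C_0|P|$, to an $\Eq{677}$ magma of size $n$. In this magma, $\Eq{255}$ holds at every element that is not a vertex with a loop in $P$.
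\end{theorem}

\begin{proof}
\emph{Step 1: closing the left multiplications.} Fix a finite $7$-regular simple graph $\Gamma$ of girth at least $9$. Make it a closed frame by letting each $L_g$ be a $7$-cycle on $N(g)$.

For a vertex $u$ of $P$, the map $L_u$ splits $N(u)$ into cycles and maximal paths $v_1\to\dots\to v_m$, where $m\geq1$. For each such path, take a new copy of $\Gamma$ and identify one of its vertices $g$ with $u$. If $L_g$ is the cycle $w_1\to\dots\to w_7\to w_1$, replace this cycle and the path by the single cycle
\[
v_1\to\dots\to v_m\to w_1\to\dots\to w_7\to v_1.
\]
The result is a closed frame $R$ that extends $P$, has no new loops, and has $|R|=O(|P|)$.

We show that $R$ obeys (G1). A violation involves either two open claims, or one open claim and at most one further edge. It thus involves at most six products and at most eight edges. Let $P'$ consist of $P$ together with these products, these edges and their endpoints. The claims are still open in $P'$, so it suffices to prove that $P'$ is good.

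Each copy of $\Gamma$ meets the rest of $R$ in one vertex of $P$, and has no cycle of length at most $8$. So the edges of $P'$ outside $P$ form a forest, and each of its trees contains at most one vertex of $P$. Root each tree at that vertex if there is one, and arbitrarily otherwise.

Consider the products of $P'$ outside $P$ with a given left factor $u$, viewed as arrows on $N(u)$. Each arrow involves a child of $u$. The arrows contain no cycle, and no path that starts and ends at non-children, because either would need at least seven arrows. We can therefore add the children of $u$ one at a time, each with at most one arrow, by operations (a), (b) and (c). Working outward from the roots builds $P'$ from $P$. By Lemma~\ref{moves}, $P'$ is good.

\emph{Step 2: satisfying the chains.} Let $(y,c,x,a,b)$ be an unsatisfied chain of $R$. By (G1), the vertices $x,b,c$ are distinct and pairwise non-adjacent, and the corresponding triple of any other unsatisfied chain shares at most one vertex with them. In $B_5$ we have $0\op1=4$. Attach a copy of $B_5$ by identifying $0,1,4$ with $x,b,c$, its other two vertices being new. Do this for every unsatisfied chain of $R$.

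The copies are edge-disjoint from $R$ and from each other, so the union $Q$ is a closed frame. A chain of $Q$ lies either in $R$, where it is now satisfied, or in a copy of $B_5$, where it was satisfied already. Hence $Q$ is a partial model. It has no new loops, and it has $s=O(|P|)$ vertices.

\emph{Step 3: filling in the remaining pairs.} Let $F$ be the disjoint union of $K_5$, $K_{11}$ and $K_{16}$. It has $185$ edges, and the greatest common divisor of its degrees is $\gcd(4,10,15)=1$. Let $e$ be the number of non-loop edges of $Q$. Since $\gcd(21,185)=1$, we can choose $0\leq j<185$ with
\[
\binom n2-e-21j\equiv0\pmod{185}.
\]
Add to $Q$ a further $j$ disjoint copies of the seven-element magma of Example~\ref{linear}. Then add isolated vertices until there are $n$ vertices in all.

The pairs of distinct non-adjacent vertices now form an $F$-divisible graph of minimum degree at least $n-\max(s,7)$. If $C_0$ is large enough, there is room for the added vertices and Theorem~\ref{decomp} applies. It partitions this graph into copies of $K_5$, $K_{11}$ and $K_{16}$. Place a copy of $B_5$, $B_{11}$ or $B_{16}$ on each of them, and a copy of $I$ on each vertex that still has no loop.

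The union is an $\Eq{677}$ magma of size $n$. An element without a loop in $P$ is idempotent or lies in a seven-element submagma as in Example~\ref{linear}, so it satisfies $\Eq{255}$.
\end{proof}

\section{Implications for finite magmas}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{cancel} gives (ii)$\Rightarrow$(i), and (i)$\Rightarrow$(iii) is trivial.

Write $\E$ as $w\simeq w'$. Start with the good frame that has one isolated vertex for each of the at most $k+2$ variables. Evaluate the $k$ multiplications in $w$ and $w'$ from the inside out, applying Proposition~\ref{step} for each. This gives a good frame $P$ with $|P|=O(k+1)$, in which $w$ and $w'$ evaluate to vertices $v$ and $v'$. Choose the absolute constant $C$ so that $C_0|P|\leq C(k+1)$ always holds.

Suppose that $v=v'$. Every assignment of the variables in a magma $M\in\V$ extends to a homomorphism $P\to M$, so $w$ and $w'$ take the same value in $M$. Thus (ii) holds.

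Suppose that $v\neq v'$. By Theorem~\ref{embed}, $\E$ fails in an $\Eq{677}$ magma of every size $n\geq C(k+1)$. Thus (iii) fails.

This proves (iii)$\Rightarrow$(ii), and shows that all three conditions are equivalent to $v=v'$. A claim is determined by its type and base, so at every stage the $O(k+1)$ claims can be listed in polynomial time. Hence $P$, $v$ and $v'$ can be computed in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{255}]
In $\Lambda$ we have $(0\op0)\op0=3$. The vertices $3$ and $0$ are adjacent, and $3\op0$ is undefined. Use operation (b) to make $3\op0$ a new vertex, and apply Theorem~\ref{embed}. Then $\Eq{255}$ fails at $0$ and holds everywhere else.
\end{proof}

\section{Conditional laws}

We turn to Theorem~\ref{limits}. The mechanism is that $\Eq{255}$ propagates from an element $x$ to $\varphi(x)$. In a finite magma the propagation can be reversed, while in an infinite one it need not be reversible.

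\subsection{The finite case}

\begin{lemma}\label{shift}
Let $M\in\V$, and let $G$ be the set of elements of $M$ at which $\Eq{255}$ holds.
\begin{itemize}
\item[(i)] If $wy=y$, then $w=(yy)y$, and so $y\in G$.
\item[(ii)] If $y(xx)=x$, then $y\in G$ and $x=\psi(y)$.
\item[(iii)] If $x\in G$, then $\varphi(x)(xx)=x$.
\end{itemize}
\end{lemma}

\begin{proof}
We use left cancellation and the identity $v((uv)u)=u\ld v$.

(i) Taking $(u,v)=(w,y)$ gives $y(yw)=y$. Taking $(u,v)=(y,y)$ gives $y(y((yy)y))=y$. Cancel $y$ twice.

(ii) Put $e=yx$. Then $x(ey)=y\ld x=xx$, so $ey=x$. Next, $e((ye)y)=y\ld e=x=ey$, so $(ye)y=y$. By (i), $y\in G$ and $y(yx)=(yy)y$. The latter says that $x=\psi(y)$.

(iii) Put $p=xx$ and $r=px$, so that $rx=x$ and $\varphi(x)=pr$. Then $r((pr)p)=p\ld r=x=rx$. Cancel $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(i)]
By Lemma~\ref{shift}(ii) and (iii), $\varphi$ maps $G$ into $G$, and $\psi\circ\varphi$ is the identity on $G$. If $M$ is finite, it follows that $\varphi$ permutes $G$ with inverse $\psi$. Thus $\varphi(\psi(y))=y$ for all $y\in G$, which gives the second assertion. If $y(xx)=x$, then $y\in G$ and $x=\psi(y)$, so $\varphi(x)=y$.
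\end{proof}

\subsection{An infinite counterexample}

\begin{lemma}\label{limit}
Every countable good frame $P$ extends to a countable magma in $\V$ in which every element is idempotent, except possibly the vertices with loops in $P$.
\end{lemma}

\begin{proof}
The frame $I$ is good. Apply the construction in Proposition~\ref{step} repeatedly, attaching $I$ instead of $\Lambda$ whenever a loop is needed. Schedule the steps so that every ordered pair of vertices, old or new, is eventually treated. The union is a magma with bijective left multiplications. Given a chain $(y,c,x,a,b)$ in it, the chain and the edge $\{c,x\}$ are both present at some stage. By (G1), the chain is satisfied at that stage. Hence \eqref{rule} holds.
\end{proof}

We define a frame $\Theta$ from a sequence of \emph{levels}. Level $0$ is the seven-element magma of Example~\ref{linear}; let $0_0$ be one of its non-idempotent elements and put $2_0:=0_0\op0_0$. For $i\geq1$, level $i$ is a copy of $\Lambda$ on vertices $0_i,\dots,17_i$, with the identifications
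\[
13_i=0_i,\qquad 12_i=0_{i+1}.
\]
For each $i\geq0$, add new vertices $18_i,\dots,23_i$, together with the products and edges that make the columns of Table~\ref{link} satisfied chains. From now on a plain number has subscript $i$, and a superscript $+$ indicates subscript $i+1$.

\begin{table}[ht]
\caption{The chains joining level $i$ to level $i+1$.}\label{link}
\begin{tabular}{c@{\qquad}cccccc}
\toprule
$y$&$0^+$&$0^+$&$18$&$0$&$19$&$3^+$\\
$c$&$2$&$0$&$0^+$&$21$&$18$&$0^+$\\
$x$&$0$&$18$&$0$&$20$&$20$&$0^+$\\
$a$&$18$&$3^+$&$19$&$0^+$&$22$&$0^+$\\
$b$&$0$&$0^+$&$20$&$18$&$23$&$1^+$\\
\bottomrule
\end{tabular}
\end{table}

The products $0\op0=2$, $0^+\op3^+=1^+$ and $0^+\op1^+=0^+$ in this table already belong to the levels. The other thirteen are
\begin{equation}\label{linkrows}
\begin{aligned}
L_{0^+}&\colon\ 2\to0\to18\to3^+;&
L_{3^+}&\colon\ 0^+\to0^+;&
L_0&\colon\ 21\to20\to0^+;\\
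L_{18}&\colon\ 0^+\to0\to19;&
L_{19}&\colon\ 18\to20\to22;&
L_{20}&\colon\ 23\to18\to21;\\
L_{22}&\colon\ 19\to23.
\end{aligned}
\end{equation}
After the identifications, the two products $12\op2=13$ and $3\op13=0$ of each copy of $\Lambda$ are among those in \eqref{linkrows}. Comparing with \eqref{rows}, we see that every $L_u$ is a partial injection.

\begin{lemma}\label{theta}
The frame $\Theta$ is good.
\end{lemma}

\begin{proof}
The loops are at the vertices of level $0$ and at the vertices $0_i$, so (G2) holds. The cycles are those inside level $0$, where (G3) is clear, and the fixed points $0^+$ of $L_{3^+}$. For the latter, $0^+\op3^+=1^+$ and $0^+\ld(0^+\ld3^+)=0$ are defined. This proves (G3).

We list the open claims of types 1 and 2 according to their first product. Suppose first that this product is not in \eqref{linkrows}. In level $0$ all chains are satisfied. In level $i\geq1$, inspection of \eqref{linkrows} shows that for such a product $yx=a$, the product $ay$ is defined only if it was defined in $\Lambda$. We therefore obtain the $19$ claims of Table~\ref{claims} that do not have $13$ as an end, with $12$ read as $0^+$. Their ends remain distinct, non-adjacent and unrepeated.

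Now take a product in \eqref{linkrows}. Six of these occur as $yc=x$ in Table~\ref{link}. The other seven are open claims of type 1, with ends
\begin{equation}\label{newclaims}
\{18,3^+\},\ \{18,21\},\ \{18,23\},\ \{19,0\},\ \{19,23\},\ \{20,0^+\},\ \{20,22\}.
\end{equation}
Likewise, six of them occur as $yx=a$ in Table~\ref{link}. For the other seven, a claim of type 2 would require one of
\[
0\op0^+,\quad 0\op18,\quad 20\op0,\quad 20\op19,\quad 18\op20,\quad 21\op20,\quad 23\op22,
\]
and all of these are undefined.

An open claim of type 3 has the same base as an open claim of type 2. These bases are the ones in \eqref{bases} other than $(3,13)$, in the levels $i\geq1$. The element $y\ld x$ has become defined only for the bases $(0^+,3^+)$, each of which gives one open claim, with ends $\{18,16^+\}$.

This pair and the seven pairs in \eqref{newclaims} are distinct. Each contains $18$, $19$ or $20$, so none comes from Table~\ref{claims}. None is an edge, since
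\[
N(18)=\{0,0^+,19,20\},\quad N(19)=\{18,20,22\},\quad N(20)=\{0,18,19,21,23\}.
\]
This proves (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(ii)]
Extend $\Theta$ to a magma $M\in\V$ by Lemmas~\ref{limit} and~\ref{theta}. The law $\Eq{255}$ holds in level $0$. It holds at $0_i$ for $i\geq1$, because $3_i\op0_i=0_i$. Every other element is idempotent, so $M\models\Eq{255}$.

Take $x=0_0$ and $y=0_1$. Then $y\op(x\op x)=x$ by \eqref{linkrows}. But $\varphi(x)$ lies in level $0$, which is a submagma, so $\varphi(x)\neq y$. Since $\psi(y)=x$ by Lemma~\ref{shift}(ii), we also have $\varphi(\psi(y))\neq y$.
\end{proof}

\section{Conclusions and future directions}

For laws, left cancellation is the only effect that finiteness has on $\Eq{677}$. For conditional laws there is a further one, the pigeonhole principle applied to $\varphi$ on the set where $\Eq{255}$ holds. The proofs above have not been formalized in \emph{Lean}, and we have not made the constant $C$ explicit. The following questions remain open.

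\begin{enumerate}
\item Is it decidable whether a conditional law holds in all finite $\Eq{677}$ magmas?
\item Do the laws $\Eq{677}$, $\Eq{19855}$, $\Eq{255}$ and $\y\simeq\varphi(\psi(\y))$ axiomatize the laws of the finite magmas satisfying $\Eq{677}$ and $\Eq{255}$?
\item For which other laws of order at most $4$ are the finite consequences, of all orders, finitely axiomatizable?
\item What is the least size of an $\Eq{677}$ magma that fails $\Eq{255}$?
\end{enumerate}

\end{document}
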